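\documentclass[reqno,12pt,a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\var}{\operatorname{var}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\be}{\mathbf{e}}
\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}

\title[Global stability in globally coupled maps]{Global stability of the invariant distribution, and its limits, for globally coupled circle maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider a continuum of expanding circle maps with a discontinuous diffusive coupling of strength $\eps$. We prove that, below a threshold determined by the site map alone, every initial density of bounded variation converges exponentially in the BV norm to a single invariant density. No relation between the degree and the expansion of the map is assumed. For $x\mapsto Nx$ the threshold is exactly $1-1/N$, the value at which synchronization sets in. The main tool is a nonlinear Lasota--Yorke inequality whose constants do not depend on the density.

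We also disprove the two natural strengthenings. Nonlinear site maps can have many smooth invariant densities and cycles while the coupled dynamics is still expanding. For the tripling map, at arbitrarily weak coupling, the orbit of a generic positive continuous density accumulates on the uniform distribution and on every point mass. Nearby maps have an additional invariant density, which is H\"older continuous and of unbounded variation.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the following mean field model, defined precisely in Section~\ref{s:results}.
\begin{itemize}
\item A state is a probability density $f$ on the circle $\T=\mathbb R/\mathbb Z$.
\item Each site is first pulled toward the others, by $\eps$ times its mean signed distance to them. It is then moved by an expanding map $T$ of degree $N$, with $|T'|\ge\omega>1$.
\item The resulting distribution of the sites is the next state, $\cF_\eps f$.
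\end{itemize}
For $\eps=0$ all densities converge to one invariant density, and those of bounded variation converge exponentially. The map acting on the sites remains expanding, in every state, as long as $\eps<1-1/\omega$. This suggests three questions.
\begin{itemize}
\item \textbf{Global stability.} Is there a threshold, depending only on $T$, below which one invariant density attracts all densities of bounded variation?
\item \textbf{Range of the coupling.} Does this hold for all $\eps<1-1/\omega$?
\item \textbf{Regularity.} At weak coupling, do convergence and uniqueness extend to all absolutely continuous distributions?
\end{itemize}
We answer all three. The first answer is yes. The second is yes for linear maps, where the range is sharp, and no in general. The third is no.

The finite version of the model goes back to Koiller and Young \cite{KY} and Fernandez \cite{F}. S\'elley and B\'alint \cite{SB} introduced the continuum version for the doubling map. They proved convergence to the uniform density for $C^1$ densities with $\eps<1/(1+4\var f)$, and synchronization of concentrated densities for $\eps>1/2$. The work closest to ours is that of B\'alint, Keller, S\'elley and T\'oth \cite{BKST}, who treated nonlinear maps with $N<\omega^2$. Their Theorem~1 gives uniqueness and exponential convergence among densities with
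\[
\var f\le R,\qquad |f'|\le S,\qquad \operatorname{Lip}(f')\le c,
\]
for $\eps<\eps^*(R,S,c)$. Their threshold is at most of order $1/R$. Thus neither paper covers all smooth initial densities at any fixed $\eps>0$.

Much more is known for smooth interactions; see the survey \cite{Ta}. Stability at weak coupling was proved by Keller \cite{K}, and linear response by S\'elley and Tanzi \cite{ST} and Galatolo \cite{G}. Castorrini, Galatolo and Tanzi \cite{CGT1,CGT2} gave stability criteria at stronger coupling. Smoothness of the interaction bounds the distortion of the coupling map uniformly over all states. In our model the derivative of the coupling map contains the density itself, and there is no such bound. The same is true of the repulsive coupling in \cite{CGT3}, where global convergence is proved, but the site maps there are contractions. Coexisting invariant measures were found in other models in \cite{BKZ,BL,CGT2}, and at arbitrarily weak feedback in \cite{S}.

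Our main new step is to measure the regularity of a state by the variation of the logarithmic derivative of its coupling map. The coupling acts on the values of the density at pairs of antipodal points. In suitable logarithmic coordinates this action does not increase $\ell^1$ distances, however large the density is. This brings every orbit into a fixed ball of BV. Inside that ball we use a perturbation argument in the spirit of \cite{K,BKST}.

Section~\ref{s:results} contains the definitions and the four theorems. They are proved in turn in Sections~\ref{s:1}--\ref{s:4}, and Section~\ref{s:rem} lists what remains open.

\section{The model and main results}\label{s:results}

Let $\cD$ be the set of probability densities on $\T$ with respect to Lebesgue measure $\lambda$. We write $\tilde u(x)=u(x+\frac12)$. Functions of bounded variation are taken right-continuous, $\var$ is the variation around the circle, and $\|u\|_{BV}=\|u\|_1+\var u$. On the subspace $BV_0$ of functions with zero integral,
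\[
\|u\|_1\le\|u\|_\infty\le\tfrac12\var u .
\]
The class $C^{k,1}$ consists of the functions whose $k$th derivative is Lipschitz. Our only assumption on the site map is
\begin{enumerate}
\item[(T)] $T\in C^{2,1}(\T,\T)$ and $|T'|\ge\omega>1$.
\end{enumerate}
We fix $D,D'$ such that the local inverses $h$ of $T$ satisfy $|h''|\le D|h'|$ and $|h'''|\le D'|h'|$ almost everywhere.

Let $g$ be the $1$-periodic function with $g(x)=x$ for $|x|<\frac12$ and $g(\frac12)=0$. For $f\in\cD$ and $0\le\eps<1$, the coupling map is
\[
\Phi_f(x)=\Phi_f^\eps(x)=x+\eps\int_\T g(y-x)f(y)\,dy .
\]
Denote by $Uu$ the primitive of $u-\int u$ that has zero integral. Since $g'=1-\delta_{1/2}$ and $\int g=0$, we have $\int g(y-x)u(y)\,dy=U\tilde u(x)$. Therefore
\begin{equation}\label{Phi}
\Phi_f=\id+\eps U\tilde f,\qquad \Phi_f'=1-\eps+\eps\tilde f,\qquad \|Uu\|_\infty\le\tfrac12\|u\|_1 .
\end{equation}
In particular $\Phi_f$ is an absolutely continuous homeomorphism with Lipschitz inverse. Writing $P_F$ for the transfer operator of a map $F$, we define
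\[
\cG_\eps f=P_{\Phi_f}f=\frac{f}{\Phi_f'}\circ\Phi_f^{-1},\qquad \cF_\eps f=P_T\cG_\eps f .
\]
Both operators preserve $\cD\cap BV$. A density is called invariant if it is fixed by $\cF_\eps$. Throughout,
\[
\sigma=\omega(1-\eps),\qquad \theta=\frac{1+\eps}{\sigma+\eps}.
\]
The conditions $\eps<1-1/\omega$, $\sigma>1$ and $\theta<1$ are equivalent.

\begin{theo}\label{main}
Assume \textup{(T)}. There are $\eps^*>0$ and $\gamma\in(0,1)$, depending only on $\omega,D,D'$, such that the following holds for $0\le\eps\le\eps^*$. There is exactly one invariant density $f_*^\eps$ of bounded variation. It is positive, and bounded in $C^{1,1}$ uniformly in $\eps$. For every $f\in\cD\cap BV$ and $n\ge0$,
\[
\|\cF_\eps^nf-f_*^\eps\|_{BV}\le C\gamma^n\|f-f_*^\eps\|_{BV},
\]
where $C$ depends only on $\omega,D,D'$ and an upper bound for $\var f$. Moreover, $\eps\mapsto f_*^\eps$ is Lipschitz in $BV$ and differentiable in $L^1$.
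\end{theo}

This contains Theorems 1 and 2 of \cite{BKST}. The derivative with respect to $\eps$ is determined by \eqref{response} below. For the linear maps $T_N(x)=Nx$, $N\ge2$, we find the exact threshold.

\begin{theo}\label{linear}
\textup{(a)} For $T=T_N$, the uniform density attracts all of $\cD\cap BV$ if and only if $\eps<1-1/N$. In that case
\[
\|\cF_\eps^nf-1\|_{BV}\le C(f,\eps)\Big(\frac{1+\eps}{N(1-\eps)+\eps}\Big)^n .
\]

\textup{(b)} Fix $\eps<1-1/N$. For every $T$ in some $C^{2,1}$ neighborhood of $T_N$, a positive $C^{1,1}$ invariant density attracts all of $\cD\cap BV$, exponentially in the BV norm.
\end{theo}

For $\eps>1-1/N$, concentrated densities synchronize by \cite[Theorem 3]{BKST}. So for linear maps no interval of parameters separates global stability from the onset of synchronization. For general maps, only existence extends to the whole expanding range.

\begin{theo}\label{many}
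\textup{(a)} If \textup{(T)} holds and $\eps<1-1/\omega$, there is a positive $C^{1,1}$ invariant density.

\textup{(b)} For every $\eps\in(0,1)$ and $k\ge1$ there is a $C^\infty$ expanding map, with $\eps<1-1/\omega$ and degree $N<\omega^2$, for which $\cF_\eps$ has at least $k$ periodic orbits of each least period $1,\dots,k$. These orbits consist of positive $C^{1,1}$ densities.
\end{theo}

Finally, bounded variation cannot be dropped from either the convergence or the uniqueness statement. Let $\cD_+$ be the set of strictly positive continuous densities, with the uniform metric. It is a Baire space.

\begin{theo}\label{rough}
\textup{(a)} Let $T=T_3$ and $0<\eps\le2/5$. For $f$ in a residual subset of $\cD_+$, the weak limit points of the measures $(\cF_\eps^nf)\lambda$ include $\lambda$ and every point mass.

\textup{(b)} Let $0<\eps<1$ and $0<\alpha<\log_3(1+\eps)$. Every $C^{2,1}$ neighborhood of $T_3$ contains a map $T$ for which $\cF_\eps$ has a positive, $\alpha$-H\"older invariant density of unbounded variation.
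\end{theo}

For $\eps<2/3$, the density in (b) coexists with the one in Theorem~\ref{linear}(b).

\section{Proof of Theorem \ref{main}}\label{s:1}

We first construct a smooth invariant density. Next we find a ball of BV that absorbs all orbits, and then we prove convergence inside it.

Differentiating $P_Tu=\sum_h(u\circ h)|h'|$ gives the standard bounds
\begin{align}
|(P_Tu)'|&\le P_T|u'/T'|+DP_T|u|,\label{P1}\\
|(P_Tu)''|&\le P_T\big(\omega^{-2}|u''|+3D\omega^{-1}|u'|+D'|u|\big).\label{P2}
\end{align}
By integration and approximation, \eqref{P1} yields the inequality of Lasota and Yorke \cite{LY},
\begin{equation}\label{LY}
\var P_Tu\le\omega^{-1}\var u+D\|u\|_1\qquad(u\in BV).
\end{equation}

\subsection{Existence of an invariant density}
We work with the sets
\[
\cK_{a,b}=\{f\in\cD\cap C^{1,1}:\ |f'|\le af,\ |f''|\le bf\ \text{a.e.}\}.
\]
Sets of this form are used for smooth interactions in \cite{CGT2}. They are convex and compact in $C^0$, and their elements satisfy $e^{-a}\le f\le e^a$.

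\begin{prop}\label{exist}
Let $\sigma>1$ and $f\in\cK_{a,b}$. Then
\[
\cG_\eps f\in\cK_{a/(1-\eps),\ (b+6a^2)/(1-\eps)^2},\qquad
\cF_\eps f\in\cK_{a/\sigma+D,\ (b+6a^2)/\sigma^2+3Da/\sigma+D'} .
\]
Consequently $\cF_\eps$ maps $\cK_{a,b}$ continuously into itself, and has a fixed point there, whenever
\begin{equation}\label{ab}
a\ge\frac{D}{1-\sigma^{-1}},\qquad b\ge\frac{6a^2+3Da+D'}{1-\sigma^{-2}} .
\end{equation}
\end{prop}

\begin{proof}
Put $w=\cG_\eps f$, $J=\Phi_f'$ and $p=\eps\tilde f/J\in[0,1)$. By \eqref{Phi},
\[
1/J=(1-p)/(1-\eps),\qquad |J'|\le apJ,\qquad |J''|\le bpJ .
\]
Differentiating $w\circ\Phi_f=f/J$, we get
\[
\frac{w'}{w}\circ\Phi_f=\frac1J\Big(\frac{f'}f-\frac{J'}J\Big),\qquad
\frac{w''}{w}\circ\Phi_f=\frac1{J^2}\Big(\frac{f''}f-\frac{J''}J-3\frac{f'J'}{fJ}+3\frac{(J')^2}{J^2}\Big).
\]
Since $(1-p)(1+p)\le1$, these are bounded in absolute value by $a/(1-\eps)$ and $(b+6a^2)/(1-\eps)^2$. The assertion about $\cF_\eps f$ follows from \eqref{P1} and \eqref{P2}. The formulas for $\cG_\eps$ and $P_T$ show that $\cF_\eps$ is continuous on $\cD_+$. So Schauder's theorem applies under \eqref{ab}.
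\end{proof}

\subsection{A nonlinear Lasota--Yorke inequality}
For $\eps>0$ and $f\in\cD\cap BV$, put $\kappa=\eps/(1-\eps)$ and
\[
W(f)=\var\log\Phi_f'=\var\log(1+\kappa f),\qquad \cV(f)=\frac2\eps\big(e^{W(f)/2}-1\big).
\]
For $\eps=0$ put $\cV(f)=\var f$.

\begin{prop}\label{key}
Let $\sigma>1$. Every $f\in\cD\cap BV$ satisfies
\[
\var f\le\cV(f),\qquad \cV(\cF_\eps f)\le e^{\eps D/2}\big(\theta\,\cV(f)+D\big).
\]
\end{prop}

For $\eps=0$ this is \eqref{LY}, so let $\eps>0$. We need three lemmas. The first concerns the coupling and the second the site map. The third compares the two.

\begin{lem}\label{coupling}
If $f\in\cD\cap BV$ and $w=\cG_\eps f$, then $\var\log(1+\eps w)\le W(f)$.
\end{lem}

\begin{proof}
On the convex set $[0,\infty)^2$ consider the map
\[
\Gamma(y,z)=\big(\log(e^y+e^z-1)-z,\ \log(e^y+e^z-1)-y\big).
\]
We have $\partial_y\Gamma=(p,p-1)$ with $p=e^y/(e^y+e^z-1)\in(0,1]$. This vector has $\ell^1$ norm one, and by symmetry so does $\partial_z\Gamma$. Hence $\Gamma$ is $1$-Lipschitz for the $\ell^1$ norm.

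Now let $y=\log(1+\kappa f)$ and $q=\log(1+\eps w)\circ\Phi_f$. Since
\[
\eps\,w\circ\Phi_f=\frac{\kappa f}{1+\kappa\tilde f},
\]
we have $(q,\tilde q)=\Gamma(y,\tilde y)$. Summing increments over partitions of $\T$ gives $\var q+\var\tilde q\le\var y+\var\tilde y$. Variation is unchanged by the half-turn and by $\Phi_f$, so the lemma follows.
\end{proof}

\begin{lem}\label{site}
If $w\in\cD\cap BV$, then $W(P_Tw)\le\var\log(\sigma+\eps w)+\eps D$.
\end{lem}

\begin{proof}
First let $w\ge0$ be smooth, with any integral $I$. By \eqref{P1} and duality,
\[
\var\log(1+\kappa P_Tw)\le\int\frac{\kappa|w'|}{|T'|\,\big(1+\kappa(P_Tw)\circ T\big)}+D\int\frac{\kappa P_Tw}{1+\kappa P_Tw}.
\]
Keeping a single preimage shows that $|T'|\,(P_Tw)\circ T\ge w$. So the first term is at most
\[
\int\frac{\kappa|w'|}{\omega+\kappa w}=\var\log(\sigma+\eps w).
\]
By Jensen's inequality the second term is at most $D\kappa I/(1+\kappa I)$, which equals $\eps D$ when $I=1$.

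For general $w\in\cD\cap BV$, mollify the function $\log(\sigma+\eps w)$. This does not increase its variation, and it defines smooth functions $w_j\ge0$ with $w_j\to w$ in $L^1$. The lemma follows because variation is lower semicontinuous in $L^1$.
\end{proof}

\begin{lem}\label{convex}
Let $y\in BV$ and $m\ge\inf y$. If $h\in C^1(\mathbb R)$ is strictly increasing and convex, then
\[
\tfrac12\var h(y)\le h\big(m+\tfrac12\var y\big)-h(m).
\]
\end{lem}

\begin{proof}
Let $y_0=\inf y$, $y_1=\sup y$, $y_2=y_0+\frac12\var y$ and $n(t)=\frac12\var\mathbf 1_{\{y>t\}}$. As we are on a circle, $n\ge1$ on $(y_0,y_1)$. The coarea formula gives $\int_{y_0}^{y_1}n=y_2-y_0$ and
\begin{align*}
\tfrac12\var h(y)=\int_{y_0}^{y_1}h'n&=h(y_1)-h(y_0)+\int_{y_0}^{y_1}h'\,(n-1)\\
&\le h(y_1)-h(y_0)+h'(y_1)(y_2-y_1)\le h(y_2)-h(y_0).
\end{align*}
By convexity, the last increment does not decrease when its base point moves from $y_0$ to $m$.
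\end{proof}

\begin{proof}[Proof of Proposition~\ref{key}]
Every density has infimum at most one. Lemma~\ref{convex}, with $h=\exp$, $y=\log(1+\kappa f)$ and $m=\log(1+\kappa)$, therefore gives
\[
\tfrac\kappa2\var f\le(1+\kappa)\big(e^{W(f)/2}-1\big).
\]
Since $\kappa/(1+\kappa)=\eps$, this is the first assertion.

Let $w=\cG_\eps f$, $A=\var\log(1+\eps w)$ and $B=\var\log(\sigma+\eps w)$. Apply Lemma~\ref{convex} with $h(t)=\log(\sigma-1+e^t)$, $y=\log(1+\eps w)$ and $m=\log(1+\eps)$. The result is
\[
e^{B/2}\le\frac{\sigma-1+(1+\eps)e^{A/2}}{\sigma+\eps}=1+\theta\big(e^{A/2}-1\big).
\]
By Lemmas \ref{coupling} and \ref{site}, $A\le W(f)$ and $W(\cF_\eps f)\le B+\eps D$. Hence
\[
1+\tfrac\eps2\cV(\cF_\eps f)\le e^{\eps D/2}\big(1+\tfrac\eps2\theta\,\cV(f)\big).
\]
The second assertion now follows from $e^t-1\le te^t$.
\end{proof}

\subsection{Convergence to the invariant density}
From here to the end of Section~\ref{s:1}, constants depend only on $\omega,D,D'$ unless we say otherwise. Choose $\eps_0\in(0,\frac12]$ and $q<1$ such that $e^{\eps D/2}\theta\le q$ for all $\eps\le\eps_0$. For these $\eps$ we have $W(f)\le2\eps\var f$, and so $\cV(f)\le4(e^{\var f/2}-1)$. Proposition~\ref{key} gives
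\begin{equation}\label{absorb}
\var\cF_\eps^nf\le4q^n\big(e^{\var f/2}-1\big)+R-1,\qquad R:=1+\frac{De^{D/4}}{1-q}.
\end{equation}
Fix $a,b$ satisfying \eqref{ab} at $\eps_0$. For each $\eps\le\eps_0$, choose an invariant density $f_*^\eps\in\cK_{a,b}$. By \eqref{absorb}, $\var f_*^\eps\le R$.

\begin{lem}\label{norm}
There are $\eps_1\in(0,\eps_0]$, $\beta<1$, $M\ge1$ and a norm $|\cdot|_*$ on $BV_0$, with $\var u\le|u|_*\le M\var u$, such that
\[
|P_TP_{\Phi_f}u|_*\le\beta|u|_*
\]
whenever $\eps\le\eps_1$, $f\in\cD$, $\var f\le R$ and $u\in BV_0$.
\end{lem}

\begin{proof}
Let $c=(1-\omega^{-1})/3$. We first find $m\ge1$ such that
\begin{equation}\label{mix}
D\|P_T^mu\|_1\le c\var u\qquad(u\in BV_0).
\end{equation}
We use the standard coupling argument (see e.g.\ \cite{Su}), which shows that $m$ depends only on $\omega$ and $D$. Put $A=(D+1)/(1-\omega^{-1})$, $\xi=e^{-A}/A$ and $Q\varphi=P_T\varphi-\xi\int\varphi$. If $\varphi\ge0$ is Lipschitz and $|\varphi'|\le A\varphi$, then $|(P_T\varphi)'|\le(A-1)P_T\varphi$ and $P_T\varphi\ge e^{-A}\int\varphi$. So $Q$ preserves this cone, and it multiplies integrals by $1-\xi$.

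Let $u\in BV_0$ with $\var u=1$, and put $u_\delta(x)=\delta^{-1}\int_x^{x+\delta}u$. Then $\|u-u_\delta\|_1\le\delta$, and both $1+\delta^{-1}$ and $1+\delta^{-1}+u_\delta$ belong to the cone. Since $Q=P_T$ on $BV_0$,
\[
\|P_T^mu\|_1\le\delta+2(1+\delta^{-1})(1-\xi)^m .
\]
Choosing first $\delta$ and then $m$ gives \eqref{mix}.

Next let $u\in BV_0$, $\Phi=\Phi_f$ and $z=P_\Phi u$. For $\eps\le\frac12$ and any $f\in\cD\cap BV$,
\begin{equation}\label{varz}
\var z=\var\frac{u}{\Phi'}\le\frac{\var u}{1-\eps}+\frac{\eps\var f}{(1-\eps)^2}\|u\|_\infty\le\big(1+2\eps(1+\var f)\big)\var u .
\end{equation}
Also $u=P_\Phi((u\circ\Phi)\Phi')$, and $|u(x)-u(\Phi x)|$ is at most the variation of $u$ on $[x-\frac\eps2,x+\frac\eps2]$. Therefore
\[
\|z-u\|_1\le\|u-u\circ\Phi\|_1+\|u\|_\infty\|\Phi'-1\|_1\le2\eps\var u .
\]
Define $|u|_*=\var u+D\sum_{j=0}^{m-1}\|P_T^ju\|_1$ and $M=1+Dm$. If $\var f\le R$, then \eqref{LY} and the last three estimates give
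\begin{align*}
|P_Tz|_*&\le\omega^{-1}\var z+D\sum_{j=0}^{m}\|P_T^jz\|_1\\
&\le|u|_*-\big(2c-2\eps(1+R)-2\eps D(m+1)\big)\var u .
\end{align*}
For small $\eps$ the bracket is at least $c$, and we take $\beta=1-c/M$.
\end{proof}

The next lemma compares an arbitrary state with an invariant one. All derivatives fall on the invariant state.

\begin{lem}\label{diff}
Let $\eps,\eta\le\eps_0$ and $f\in\cD\cap BV$. Put $\Phi=\Phi_f^\eps$, $\Psi=\Phi^\eta_{f_*^\eta}$ and $w=\cG_\eta f_*^\eta$. Then
\begin{equation}\label{r}
\begin{gathered}
\cF_\eps f-f_*^\eta=P_TP_\Phi(f-f_*^\eta+r),\\
r=(w\circ\Psi-w\circ\Phi)\Psi'+(w\circ\Phi)(\Psi'-\Phi').
\end{gathered}
\end{equation}
Moreover $r\in BV_0$, and $\var r\le K\|\eps f-\eta f_*^\eta\|_{BV}$ with a constant $K$ independent of $f$.
\end{lem}

\begin{proof}
We have $r=f_*^\eta-(w\circ\Phi)\Phi'$, which has zero integral. The identity follows from $P_\Phi((w\circ\Phi)\Phi')=w$ and $P_Tw=f_*^\eta$.

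Let $v=\eta f_*^\eta-\eps f$. Then $\Psi-\Phi=U\tilde v$, so $\|\Psi-\Phi\|_\infty\le\|v\|_1$ and $\|\Psi'-\Phi'\|_{BV}\le2\|v\|_{BV}$. From
\[
(w\circ\Psi-w\circ\Phi)'=(w'\circ\Psi-w'\circ\Phi)\Psi'+(w'\circ\Phi)(\Psi'-\Phi')
\]
and $\int\Psi'=1$, we obtain
\begin{equation}\label{comp}
\|w\circ\Psi-w\circ\Phi\|_{BV}\le\big(3\|w'\|_\infty+\|w''\|_\infty\big)\|v\|_{BV}.
\end{equation}
By Proposition~\ref{exist}, $w$ and $\Psi'$ are uniformly bounded in $C^{1,1}$. The function $w\circ\Phi$ has the same supremum and variation as $w$. The product rule for variation now gives the bound on $r$.
\end{proof}

Choose $\eps^*\in(0,\eps_1]$ with $\gamma:=\beta(1+2KM\eps^*)<1$. Let $\eps\le\eps^*$, $f\in\cD\cap BV$ and $u_n=\cF_\eps^nf-f_*^\eps$. By \eqref{absorb} there is $n_0$, depending on a bound for $\var f$, such that $\var\cF_\eps^nf\le R$ for $n\ge n_0$. Lemma~\ref{norm} and Lemma~\ref{diff} with $\eta=\eps$ give
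\[
|u_{n+1}|_*\le\gamma|u_n|_*\qquad(n\ge n_0).
\]
For $n<n_0$, Lemma~\ref{diff} together with \eqref{LY}, \eqref{absorb} and \eqref{varz} gives $|u_{n+1}|_*\le C_1|u_n|_*$. Here $C_1$ also depends only on a bound for $\var f$. This proves the convergence estimate of Theorem~\ref{main}, and with it uniqueness.

\subsection{Dependence on the coupling strength}
For distinct $\eps,\eta\le\eps^*$ let $u_\eps=(f_*^\eps-f_*^\eta)/(\eps-\eta)$. Then
\[
\eps f_*^\eps-\eta f_*^\eta=(\eps-\eta)(f_*^\eta+\eps u_\eps).
\]
The two lemmas, applied with $f=f_*^\eps$, give $|u_\eps|_*\le\gamma|u_\eps|_*+KM(1+R)$. This is the Lipschitz bound.

By Helly's theorem, each sequence $\eps\to\eta$ has a subsequence along which $u_\eps$ tends in $L^1$ to some $u\in BV_0$. Along it, $(\Phi-\Psi)/(\eps-\eta)$ tends uniformly to $X=U(\tilde f_*^\eta+\eta\tilde u)$, and its derivative tends to $X'$ in $L^1$. So $r/(\eps-\eta)\to-((w\circ\Psi)X)'$ in $L^1$. Also $\Phi\to\Psi$ in $C^1$, whence $P_\Phi\to P_\Psi$ strongly on $L^1$. Passing to the limit in \eqref{r} yields
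\begin{equation}\label{response}
u=P_TP_\Psi\Big(u-\big((w\circ\Psi)\,U(\tilde f_*^\eta+\eta\tilde u)\big)'\Big).
\end{equation}
The operator $u\mapsto((w\circ\Psi)U\tilde u)'$ is uniformly bounded on $BV_0$, since $w\circ\Psi$ is uniformly bounded in $C^{1,1}$. After decreasing $\eps^*$, Lemma~\ref{norm} shows that \eqref{response} has only one solution in $BV_0$. Hence $u_\eps$ converges in $L^1$ as $\eps\to\eta$. Theorem~\ref{main} is proved.

\section{Proof of Theorem \ref{linear}}\label{s:2}

(a) For $T_N$ we may take $\omega=N$ and $D=0$. If $\eps<1-1/N$, Proposition~\ref{key} gives
\[
\|\cF_\eps^nf-1\|_{BV}\le\tfrac32\var\cF_\eps^nf\le\tfrac32\theta^n\,\cV(f).
\]
The converse is the observation in \cite[Theorem 5]{SB} and \cite[Section 5]{BKST}. If $f$ is supported in an arc $I$ with $|I|<\frac12$, then $\Phi_f'=1-\eps$ on $I$. So $\cF_\eps f$ is supported in an arc of length $N(1-\eps)|I|$. For $\eps\ge1-1/N$ this length is at most $|I|$, and the orbit does not tend to $1$, even weakly.

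(b) Let $o(1)$ denote quantities that tend to zero as $T\to T_N$ in $C^{2,1}$. We may take $\omega=N+o(1)$ and $D,D'=o(1)$. Proposition~\ref{exist} provides an invariant density $f_*\in\cK_{a,b}$ with $a,b=o(1)$. It also shows that $w=\cG_\eps f_*$ is $1+o(1)$ in $C^{1,1}$. By Proposition~\ref{key}, every orbit in $\cD\cap BV$ eventually stays in $\{\var f\le\delta\}$, where $\delta=o(1)$ is independent of the orbit.

Let $f$ be in this set and put $u=f-f_*$. The relations \eqref{r} and \eqref{comp} do not require $\eps$ to be small. With $\eta=\eps$ we have $\Psi'-\Phi'=-\eps\tilde u$, so they give $\var r\le(\eps+o(1))\var u$. Since $1/\Phi_f'=1+o(1)$ in $BV$, we have $\var P_{\Phi_f}z\le(1+o(1))\var z$ on $BV_0$. By \eqref{LY},
\[
\var(\cF_\eps f-f_*)\le\Big(\frac{1+\eps}N+o(1)\Big)\var(f-f_*).
\]
The factor is less than one for $T$ close to $T_N$, which finishes the proof.

\section{Proof of Theorem \ref{many}}\label{s:3}

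Part (a) is contained in Proposition~\ref{exist}. For (b), we design a Markov kernel that produces the required cycles. We then approximate it by the transfer operator of a map of large degree, using the following lemma.

\begin{lem}\label{kernel}
Let $p>0$ be smooth on $\T^2$, with $\int p(x,y)\,dy=1$ for all $x$. There is $C>0$ such that for every large $N$ some $C^\infty$ map $T$ of degree $N$ has $\omega\ge N/C$, $D\le C$ and
\[
\Big\|P_Tw-\int p(x,\cdot)w(x)\,dx\Big\|_\infty\le\frac CN\|w\|_{C^1}\qquad(w\in C^1).
\]
\end{lem}

\begin{proof}
Put $H(x,y)=\int_0^yp(x,z)\,dz$, and define the lift of $T$ by $H(x,T(x))=Nx$. Since $H(x,y+1)=H(x,y)+1$, the degree is $N$ and $\partial_xH$ is doubly periodic. We have $T'=(N-\partial_xH)/p$, evaluated at $(x,T(x))$. So $T'$ is comparable to $N$ and $T''=O(N^2)$, which bounds $|T''|/(T')^2$.

The preimages of $y\in[0,1)$ are the points $x_j\in[j/N,(j+1)/N)$ with $Nx_j=j+H(x_j,y)$. Thus
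\[
P_Tw(y)=\sum_{j=0}^{N-1}\frac{p(x_j,y)w(x_j)}{N-\partial_xH(x_j,y)} .
\]
Up to factors $1+O(1/N)$, this is a Riemann sum for the integral.
\end{proof}

Let $\pi$ be a permutation of a finite set with $k$ cycles of each length $1,\dots,k$. Choose distinct numbers $s_i\in(0,1-\eps)$ indexed by this set. The points
\[
x_i=\eps s_i/4,\qquad x_i'=(1-\eps+\eps s_i)/4
\]
are all distinct. They are the images of $0$ and $\frac14$ under the coupling map of the measure $(1-s_i)\delta_0+s_i\delta_{1/4}$.

Take $\zeta\in(0,\frac1{100})$ so small that $|s_i-s_j|>10\zeta$ for $i\ne j$, and that the closed $10\zeta$-neighborhoods of the points above are disjoint. Let $\chi:\T\to[0,1]$ be smooth and equal to $s_{\pi(i)}$ on the neighborhoods of $x_i$ and $x_i'$. Let $B_0$ and $B_1$ be the $\zeta$-neighborhoods of $0$ and $\frac14$. Choose smooth positive densities $\rho_0,\rho_1$ with $\int_{B_j}\rho_j\ge1-\zeta$. Put $\rho_s=(1-s)\rho_0+s\rho_1$, and apply Lemma~\ref{kernel} to $p(x,y)=\rho_{\chi(x)}(y)$.

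For large $N$ we have $\sigma\ge2$ and $N<\omega^2$. Hence we can satisfy \eqref{ab} and $\rho_0,\rho_1\in\cK_{a,b}$ with $a$ independent of $N$. Define
\[
\cU_i=\{f\in\cK_{a,b}:\ \|f-\rho_s\|_1\le\zeta\text{ for some }s\in[0,1]\text{ with }|s-s_i|\le2\zeta\}.
\]
These sets are nonempty, convex and compact. They are disjoint, because $|\int_{B_1}f-s_i|\le4\zeta$ on $\cU_i$.

Let $f\in\cU_i$. For $x\in B_0$, the integral $\int g(y-x)f(y)\,dy$ is within $4\zeta$ of $s/4$. For $x\in B_1$ it is within $4\zeta$ of $-(1-s)/4$. So $\Phi_f(B_0)$ and $\Phi_f(B_1)$ lie within $10\zeta$ of $x_i$ and $x_i'$ respectively. Thus $\chi\circ\Phi_f=s_{\pi(i)}$ on $B_0\cup B_1$, a set of $f$-mass at least $1-2\zeta$. It follows that
\[
s':=\int\chi\,\cG_\eps f=\int(\chi\circ\Phi_f)f\quad\text{satisfies}\quad|s'-s_{\pi(i)}|\le2\zeta .
\]
By Proposition~\ref{exist}, $\|\cG_\eps f\|_{C^1}$ is bounded independently of $N$. Lemma~\ref{kernel} then gives $\|\cF_\eps f-\rho_{s'}\|_1\le\zeta$ for large $N$.

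We have shown that $\cF_\eps\cU_i\subset\cU_{\pi(i)}$. If $i$ lies on a cycle of length $l$, Schauder's theorem gives a fixed point of $\cF_\eps^l$ in $\cU_i$. By disjointness its least period is $l$, and different cycles give different orbits. This proves Theorem~\ref{many}.

\section{Proof of Theorem \ref{rough}}\label{s:4}

Both parts rest on the same instability. To first order, $\cG_\eps(1+u)=1+u-\eps\tilde u$. So perturbations with $\tilde u=-u$ grow by the factor $1+\eps$. The tripling map commutes with the half-turn, and it carries such perturbations from small scales to large ones without damping them. We drop the subscript $\eps$ from $\cF_\eps$ and $\cG_\eps$.

\subsection{Generic continuous densities}
Here $T=T_3$, $0<\eps\le2/5$, and $\|\cdot\|$ is the uniform norm.

\begin{lem}\label{excursion}
Let $\varphi(x)=1+\delta\cos2\pi(x-x_0)$ with $0<\delta<1$. Then $\cF^n(\varphi\circ T^n)=\cG^n\varphi$, and these densities tend weakly to $\delta_{x_0}$.
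\end{lem}

\begin{proof}
If $f(x)=v(Lx)$ with $v\in\cD$ and $L$ odd, then \eqref{Phi} gives $\Phi_f(x)=\Phi_v(Lx)/L$ for the lifts. So $\cG f(x)=(\cG v)(Lx)$. Together with $P_T(v\circ T)=v$, this proves the identity.

Since $\cG$ commutes with rotations, we may take $x_0=0$. Then $\varphi_n=\cG^n\varphi$ is even, and $Y_n(x)=U\varphi_n(x)=\int_0^x(\varphi_n-1)$ is odd. The map $\Phi_{\varphi_n}(x)=x-\eps Y_n(\frac12-x)$ fixes $0$ and $\frac12$. If $Y_n\ge0$ on $[0,\frac12]$, this map moves the points of $[0,\frac12]$ toward $0$, and so $Y_{n+1}\ge Y_n$ there. By induction $Y_n\ge Y_0\ge0$ on $[0,\frac12]$, whence
\[
0\le\Phi_{\varphi_n}(x)\le x-\frac{\eps\delta}{2\pi}\sin2\pi x\qquad(0\le x\le\tfrac12).
\]
By this and symmetry, the trajectory of every point other than $\frac12$ tends to $0$.
\end{proof}

\begin{lem}\label{open}
The maps $\cG$ and $\cF$ are open on $\cD_+$.
\end{lem}

\begin{proof}
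For $Y\in C^0(\T)$ and $w\in\cD_+$, put $\Phi=\id+\eps\tilde Y$ and
\[
\Delta(Y,w)=Y-\eps\tilde Y-(Uw)\circ\Phi .
\]
If $Y\in C^1$ and $f=1+Y'$, then
\[
\Delta'=f-(w\circ\Phi)\Phi',\qquad \int\Delta\,\Phi'=(1-\eps)\int Y .
\]
The second identity uses $\int Y\tilde Y'=0$, which follows from a half-turn and an integration by parts. So when $f>0$, the equation $\Delta=0$ says exactly that $Y=Uf$ and $w=\cG f$.

The derivative of $\Delta$ in $Y$ is the operator $Z\mapsto Z-c\tilde Z$ on $C^0$, where $c=\eps\,w\circ\Phi$. It depends continuously on $(Y,w)$, and it is invertible if $c\tilde c<1$. At a point $(Uf_0,\cG f_0)$ with $f_0\in\cD_+$, we have
\[
c\tilde c=\frac{\eps f_0}{1-\eps+\eps f_0}\cdot\frac{\eps\tilde f_0}{1-\eps+\eps\tilde f_0}<1 .
\]
For $w$ near $\cG f_0$, the implicit function theorem therefore gives a solution $Y\in C^0$ of $\Delta=0$, depending continuously on $w$.

The equations at $x$ and $x+\frac12$ form a $C^1$ system for $(Y(x),\tilde Y(x))$, with determinant $1-c\tilde c>0$. Hence $Y\in C^1$. The function $f=1+Y'$ solves $f-c\tilde f=(1-\eps)\,w\circ\Phi$, so it tends uniformly to $f_0$ as $w\to\cG f_0$. In particular it is positive, and $\cG f=w$. Thus $\cG$ is open. So is $P_T$, because $P_T\big(w+(v-P_Tw)\circ T\big)=v$.
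\end{proof}

\begin{lem}\label{dense}
The set $\mathcal Z=\{f\in\cD_+:\ \cF^mf=1\text{ for some }m\}$ is dense in $\cD_+$.
\end{lem}

\begin{proof}
It suffices to approximate a smooth $f\in\cD_+$. Let $f_n=\cF^nf$ and $w_n=\cG f_n$. Proposition~\ref{exist} with $D=0$ shows that $f_n-1$ and $w_n-1$ are $O(\sigma^{-n})$ in $C^1$. Since $3(1-\eps)^2>1$, we can fix $\Lambda$ with $(1-\eps)^{-1}<\Lambda<\sigma$.

We claim that there are $\zeta>0$ and $n_0$ with the following property. If $n\ge n_0$, $v\in\cD_+$ and $\|v-f_{n+1}\|\le\zeta$, then $v=\cF h$ for some $h\in\cD_+$ with $\|h-f_n\|\le\Lambda\|v-f_{n+1}\|$.

Put $w=w_n+(v-f_{n+1})\circ T$, so that $P_Tw=v$. Since $\cG$ is open and $\cG1=1$, we have $w=\cG h$ with $h$ as close to $1$ as we wish, provided $\zeta$ is small and $n_0$ is large. Subtracting $f_n=(w_n\circ\Phi_{f_n})\Phi_{f_n}'$ from $h=(w\circ\Phi_h)\Phi_h'$ gives
\[
\|h-f_n\|\le\|\Phi_h'\|\big(\|v-f_{n+1}\|+\eps\|w_n'\|\,\|h-f_n\|\big)+\eps\|w_n\|\,\|h-f_n\| .
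\]
Here $\|\Phi_h'\|$ and $\|w_n\|$ are arbitrarily close to $1$, and $\|w_n'\|$ is arbitrarily small. The claim follows.

For large $m$, start from the density $1$ at time $m$ and apply the claim backward to time $n_0$. All distances to the $f_n$ are $O((\Lambda/\sigma)^m)$, so they stay below $\zeta$. Letting $m\to\infty$ shows that $f_{n_0}$ lies in the closure of $\mathcal Z$. Since $\cF^{n_0}$ is open and preimages of points of $\mathcal Z$ belong to $\mathcal Z$, so does $f$.
\end{proof}

Let $W_1$ be the Wasserstein distance, which metrizes weak convergence. For $\nu=\lambda$ or $\nu=\delta_{x_0}$, and for $k\ge1$, consider the open set
\[
\{f\in\cD_+:\ W_1((\cF^nf)\lambda,\nu)<1/k\text{ for some }n\ge k\}.
\]
For $\nu=\lambda$ it contains $\mathcal Z$, so it is dense. Now let $\nu=\delta_{x_0}$. By Lemmas \ref{open} and \ref{dense}, every nonempty open set has an image under some $\cF^m$ that contains a neighborhood of $1$. For small $\delta$, this neighborhood contains all the densities $\varphi\circ T^n$ of Lemma~\ref{excursion}. So the set is dense in this case too. Intersecting over $k$, over $\nu=\lambda$ and over the point masses at rational points proves (a), because the set of limit points of a sequence is closed.

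\subsection{An invariant density of unbounded variation}
We place small perturbations of $1$ on a tree of disjoint arcs, so that each generation reproduces the preceding one. The map $T_3$ is then changed near the root, so as to absorb the perturbation there. Fix $m\ge2$ with
\[
\rho:=\frac{(3/2)^{1/m}}{1+\eps}\le3^{-\alpha}<1 .
\]

\textbf{The arcs.} Let $\ell=3^{-m}/2$, $E=(0,\ell)$ and $O=E\cup(E+\frac12)$. Put $\cJ_0=\{E\}$. The \emph{children} of $J\in\cJ_k$ are the components of $T_3^{-1}J$ that are not contained in $O$. Together they form $\cJ_{k+1}$.

Any two arcs of the form $(\frac{j}{2\cdot3^n},\frac{j+1}{2\cdot3^n})$ are nested or disjoint, so children are disjoint from $O$. Hence the arcs $J$ and $J+\frac12$, $J\in\cJ_k$, partition the set of points whose first visit to $O$ under $T_3$ is at time $k$. In particular these arcs, taken over all $k$, are pairwise disjoint.

Since $T_3$ is injective on $O$, the number $d_J$ of children of $J$ is $2$ or $3$. If $d_J=2$, then $J\subset(0,3\ell)$ modulo $\frac12$. Along a line of descent, such arcs are at least $m$ generations apart. Indeed, suppose that $I$ and $T_3^iI$ both lie in $(0,3\ell)$ modulo $\frac12$, with $1\le i<m$. As $3^{i+1}\ell\le\frac12$, this forces $I\subset O$, so $I$ is not a child.

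Let $\delta>0$ be small. Define $A_E=\delta$, and $A_I=3A_J/((1+\eps)d_J)$ for each child $I$ of $J$. For $J\in\cJ_k$ we then have
\begin{equation}\label{A}
A_J=\frac{1+\eps}3\sum_{I\text{ child of }J}A_I,\qquad \delta(1+\eps)^{-k}\le A_J\le\tfrac32\delta\rho^k .
\end{equation}
In particular $\sum_{J\in\cJ_k}A_J=\delta(3/(1+\eps))^k$.

\textbf{The profiles.} Let $\mathcal X$ be the space of pairs $\bu=(u_1,u_2)$ of $C^{1,1}$ functions on $[0,1]$ that are symmetric about $\frac12$, have zero integral, and vanish at the endpoints together with their first derivatives. Put
\[
\|\bu\|=\max_i\|u_i''\|_\infty,\qquad |\bu|_0=\max_i\|u_i\|_\infty .
\]
The first norm dominates $\|u_i'\|_\infty$ and $\|u_i\|_\infty$. For $\|\bu\|\le\frac12$, define $G\bu=(v_1,v_2)$ by
\[
\phi_i(s)=s+\eps\int_0^su_{3-i},\qquad v_i\circ\phi_i=\frac{u_i-\eps u_{3-i}}{1+\eps u_{3-i}} .
\]
Thus $1+v_i=P_{\phi_i}(1+u_i)$. Each $\phi_i$ is a diffeomorphism of $[0,1]$ that commutes with $s\mapsto1-s$, so $G\bu\in\mathcal X$. The map $G$ is continuous for $|\cdot|_0$. Let $L\bu=(u_1-\eps u_2,u_2-\eps u_1)$. The formula for $v_i$ and its first two derivatives give
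\begin{equation}\label{G}
\|G\bu\|\le(1+\eps)(1+C\|\bu\|)\|\bu\|,\qquad |G\bu-L\bu|_0\le C\|\bu\|^2,
\end{equation}
with an absolute constant $C$.

Fix $\be=(e,-e)\in\mathcal X$ with $\|\be\|=1$; then $L\be=(1+\eps)\be$. We claim that for small $\delta$ there are $\bu_J\in\mathcal X$ with
\begin{equation}\label{tree}
\bu_J=\frac13\sum_{I\text{ child of }J}G\bu_I,\qquad \|\bu_J\|\le2A_J,\qquad |\bu_J|_0\ge\tfrac12|\be|_0A_J .
\end{equation}
Given $n$, set $\bu_J=A_J\be$ on $\cJ_n$, and use the first equation to define the earlier generations. Let
\[
x_k=\max_{J\in\cJ_k}\|\bu_J\|/A_J,\qquad z_k=\max_{J\in\cJ_k}|\bu_J/A_J-\be|_0 .
\]
Then $x_n=1$ and $z_n=0$. As long as $x_{k+1}\le2$, the relations \eqref{A} and \eqref{G} give
\[
x_k\le(1+3C\delta\rho^{k+1})\,x_{k+1},\qquad z_k\le z_{k+1}+6C\delta\rho^{k+1}.
\]
For $\delta$ small, independently of $n$, it follows that $x_k\le2$ and $z_k\le\frac12|\be|_0$ for all $k\le n$. The Arzel\`a--Ascoli theorem and a diagonal argument as $n\to\infty$ prove the claim.

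\textbf{The density.} Identify each arc with $(0,1)$ by the increasing affine map. Let $f-1$ equal the first component of $\bu_J$ on $J$, the second component on $J+\frac12$, and zero off the arcs. For small $\delta$, $f$ is a positive density. For $x,y$ in the closure of one arc of generation $k$,
\[
|f(x)-f(y)|\le3\delta\rho^k\Big(\frac{|x-y|}{3^{-k}\ell}\Big)^\alpha\le3\delta\ell^{-\alpha}|x-y|^\alpha .
\]
Since $f=1$ at all endpoints and off the arcs, $f$ is $\alpha$-H\"older on $\T$. By \eqref{tree},
\[
\var f\ge\tfrac12|\be|_0\sum_JA_J=\infty .
\]

The function $\int_0^x(f-1)$ vanishes off the arcs, and on each arc it is odd about the midpoint. So it has zero integral and equals $Uf$. By \eqref{Phi}, the map $\Phi_f$ is the identity off the arcs, and it acts on $J$ and $J+\frac12$ as the maps $\phi_1$ and $\phi_2$ of $\bu_J$. Hence $w=\cG f$ is built from the profiles $G\bu_J$ in the same way as $f$ is built from the $\bu_J$.

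\textbf{The site map.} Let $\psi$ be the circle diffeomorphism that is the identity off $O$ and has $\psi'=w$ on $O$. It exists because $w$ has mean one on both components of $O$. By the endpoint conditions in $\mathcal X$, it is $C^{2,1}$, and $\psi\to\id$ in $C^{2,1}$ as $\delta\to0$. Put $T=T_3\circ\psi$.

The density $P_\psi w$ equals $1$ on $O$ and $w$ elsewhere. On $J$ and $J+\frac12$, the first equation of \eqref{tree} therefore says that $P_{T_3}P_\psi w=f$. If a point lies off the arcs, each of its $T_3$-preimages lies in $O$ or off the arcs, so both sides equal $1$ there. Thus $P_T\cG f=f$, and Theorem~\ref{rough} is proved.

\section{Concluding remarks}\label{s:rem}

\subsection{Choice of the functional $\cV$}
A direct estimate of $\var(f/\Phi_f')$ contains a term of order $\eps\|f\|_\infty\var f$. This is why the thresholds in \cite{SB,BKST} shrink as the class of initial densities grows. The functional $\cV$ is close to $\var f$ when $\eps\var f$ is small, and it has no such term. The map $\Gamma$ in Lemma~\ref{coupling} preserves $y-z$ and is monotone in the variables $(y,-z)$. Its nonexpansiveness is thus an instance of the principle of Crandall and Tartar \cite{CT}.

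\subsection{Open problems}
The constructions for Theorem~\ref{rough} use the fact that $T_3$ commutes with the half-turn. We do not know whether the doubling map has non-convergent continuous densities at weak coupling. In Theorem~\ref{rough}(b) the site map depends on $\eps$. It remains open whether a single map has several invariant densities for arbitrarily small $\eps>0$. Finally, Theorem~\ref{many} shows that the threshold for global stability cannot be bounded below in terms of $\omega$ alone, and its best dependence on the distortion is unknown.

\end{document}
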